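\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{times}

\title[Planar tight contact structures with support norm one]{Planar tight contact structures with support norm one: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm*}{Theorem}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\bn}{\operatorname{bn}}

\begin{document}

\begin{abstract}
Etg\"u and Lekili found tight contact structures whose support genus and support norm cannot be realized by a single open book. We prove their theorem without any classification of tight contact structures. The planar open books come from the given genus one open books by a sequence of stabilizations and one destabilization.
\end{abstract}
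\maketitle

Let $(Y,\xi)$ be a closed contact 3--manifold. By the work of Giroux \cite{G}, it is supported by an open book $(S,h)$, where the page $S$ is a compact oriented surface and the monodromy $h$ is a diffeomorphism of $S$ fixing $\partial S$ pointwise. Etnyre and Ozbagci \cite{EO} measure how small the page can be by the \emph{support norm}, the \emph{support genus} and the \emph{binding number}:
\begin{gather*}
\sn(\xi)=\min\{-\chi(S)\},\qquad \sg(\xi)=\min\{g(S)\},\\
\bn(\xi)=\min\{|\partial S| : g(S)=\sg(\xi)\}.
\end{gather*}
Here $S$ runs over the pages of all supporting open books, $g$ denotes the genus, and $|\partial S|$ counts boundary components. One always has
\[ \sn(\xi)\leq 2\sg(\xi)+\bn(\xi)-2 . \]

Baldwin and Etnyre \cite{EB} asked if equality can fail when $\xi$ is tight, and Etg\"u and Lekili \cite{EL} showed that it can. Their proof takes tightness from the genus one theorem of Honda, Kazez and Mati\'c \cite{HKM2}. It then identifies the manifolds by Kirby calculus and uses Baldwin's computation of correction terms \cite{B} to locate the examples in the classification of Ghiggini, Lisca and Stipsicz \cite{GLS}. Both the planar open books and the nonfillability are obtained from \cite{GLS}.

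The proof below uses none of these results. Its main step is a short induction which turns the genus one open book into a planar one whose Dehn twists are about disjoint curves. Nonfillability is then a count of subsets of a four-element set, and tightness is a parity argument on a Klein bottle.

Several of the methods are borrowed. The iterated lantern relation in the induction is the daisy relation of \cite{EMV,PV}, and the pattern of stabilizing, applying a lantern relation and destabilizing occurs in \cite{Wa}. Proving tightness with the surgery exact triangle is the method of Lisca and Stipsicz \cite{LS}. Plamenevskaya and Van Horn-Morris \cite[Section 3]{PV} reproved the nonfillability result of \cite{GLS} by combining Wendl's theorem with a count of Dehn twists; our count is a version of theirs for a more symmetric monodromy. The positive factorization in the fillable case, and the use of right-veering to bound the binding number from below, follow \cite{EL}.

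We rely on four general facts. Throughout, $\tau_\gamma$ is the right-handed Dehn twist about $\gamma$, and maps are composed from right to left.

\begin{itemize}
\item[(A)] A product of right-handed Dehn twists is the monodromy of a Stein fillable contact structure. Conjugation and positive stabilization preserve the supported contact manifold \cite{G}. Thus, if a properly embedded arc $\sigma\subset S$ misses the support of $h$ and crosses a simple closed curve $\gamma$ exactly once, then $(S,h\tau_\gamma)$ and $(S\text{ cut along }\sigma,\,h)$ support the same contact manifold.

\item[(B)] Every open book supporting a tight contact structure has right-veering monodromy \cite[Theorem 1.1]{HKM}.

\item[(C)] If a planar open book supports a Stein fillable contact structure, then its monodromy is a product of right-handed Dehn twists \cite[Corollary 2]{We}.

\item[(D)] The invariant $c(\xi)\in\HF(-Y,\mathfrak s_\xi)$, taken with $\mathbb Z/2$ coefficients, is zero if $\xi$ is overtwisted and nonzero if $\xi$ is Stein fillable \cite[Theorems 1.4 and 1.5]{OS}. Let $(S,h)$ and $(S,h\tau_a^{-1})$ support $(Y,\xi)$ and $(Y',\xi')$, with $\partial S$ connected and $a$ nonseparating. Let $W$ be the cobordism from $Y$ to a manifold $Z$ given by a 2--handle attached along $a$ with the page framing. There is an exact sequence
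\[ \HF(-Z)\xrightarrow{\ G\ }\HF(-Y)\xrightarrow{\ F\ }\HF(-Y') \]
in which $F(c(\xi))=c(\xi')$, and $G$ is a sum of maps $\HF(-Z,\mathfrak t|_Z)\to\HF(-Y,\mathfrak t|_Y)$ over the spin$^c$ structures $\mathfrak t$ on $W$ (\cite[Theorem 9.16]{OS2}, \cite[Theorem 4.2]{OS}). By the adjunction inequality \cite[Theorem 7.1]{OS2}, $\HF(-Z,\mathfrak t|_Z)=0$ if $c_1(\mathfrak t)$ is nonzero on an embedded torus, or hence on an embedded sphere, in $Z$.
\end{itemize}

Let $T_0$ be a torus with one hole, and let $a,b\subset T_0$ be simple closed curves which cross once. For $m\geq0$, write $(Y_m,\xi_m)$ for the contact manifold with page $T_0$ and monodromy $\phi_m=(\tau_a\tau_b)^3\tau_a^{-m-4}$.

\begin{thm*}[Etg\"u--Lekili]
Every $\xi_m$ is tight, and $\xi_m$ is Stein fillable if and only if $m=0$. Moreover,
\[ \sn(\xi_m)=1,\qquad \sg(\xi_m)=0,\qquad 3<\bn(\xi_m)\leq m+5 . \]
Consequently $\sn(\xi_m)<2\sg(\xi_m)+\bn(\xi_m)-2$.
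\end{thm*}

\emph{Proof.} Put $k=m+3$. The braid relation $\tau_a\tau_b\tau_a=\tau_b\tau_a\tau_b$ gives
\begin{equation}\label{words}
\phi_m=\tau_b\tau_a^2\tau_b\,\tau_a^{-m-2}=\tau_b^2\tau_a\tau_b^2\,\tau_a^{-k}.
\end{equation}
In particular $\phi_0=\tau_b\,(\tau_a^2\tau_b\tau_a^{-2})$ is a product of two right-handed twists, so $\xi_0$ is Stein fillable. In suitable free generators $x,y$ of $\pi_1(T_0)$, based on the boundary and freely homotopic to $a,b$, the twists act by $\tau_a:(x,y)\mapsto(x,yx)$ and $\tau_b:(x,y)\mapsto(xy^{-1},y)$. The first word in \eqref{words} therefore gives
\begin{equation}\label{action}
\phi_m(x)=yx^{-1}y^{-1},\qquad \phi_m(y)=yxy^{-1}x^{m+3}y^{-1}.
\end{equation}

\emph{Tightness.} We show by induction that $c(\xi_m)\neq0$. This holds for the Stein fillable $\xi_0$. For the inductive step, apply (D) to $Y=Y_m$, $Y'=Y_{m+1}$ and the curve $a$.

By \eqref{action}, we may assume that $\phi_m$ maps $a$ to itself, reversing its orientation. Then $a$ sweeps out a Klein bottle in the mapping torus. Cutting it along $a$ gives an annulus $A$ with $\partial A=2a$. As $A$ is transverse to the pages, it induces the page framing on $a$. So two parallel copies of the core disk $D$ of the handle close $A$ up to an embedded sphere $\Sigma\subset Z$, and $[\Sigma]=[A-2D]$ in $H_2(W)$.

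Let $\mathfrak t$ be a spin$^c$ structure on $W$ extending $\mathfrak s_{\xi_m}$. On the mapping torus it is defined by the tangent planes to the pages, which form its determinant line bundle. Trivialize this bundle along $a$ by the tangent vector $v$ of $a$. The relative Chern number on $A$ is zero, because $v$ extends over $A$ by the tangents to the circles in which $A$ meets the pages.

The relative Chern number on $D$ is odd. Indeed, since $c_1\equiv w_2 \pmod 2$, its parity is the obstruction to extending over $D$ the framing of $TW|_a$ formed by $v$, the normal to $Y$ in $W$, and the page framing of $a$. The page framing extends over the normal bundle of $D$ by the definition of $W$, whereas the first two vectors frame $TD|_{\partial D}$ with obstruction $\chi(D)=1$.

Thus $\langle c_1(\mathfrak t),[\Sigma]\rangle\equiv2\pmod 4$, and $\HF(-Z,\mathfrak t|_Z)=0$ for every such $\mathfrak t$. Hence $\ker F=\operatorname{im}G$ meets $\HF(-Y_m,\mathfrak s_{\xi_m})$ trivially, and $c(\xi_{m+1})=F(c(\xi_m))\neq0$.

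\emph{A planar open book.} In the torus $\mathbb R^2/(k+1)\mathbb Z^2$, with coordinates $(s,t)$ and the standard orientation, let $a_j=\{t=j\}$ and $b_j=\{s=j\}$. For $0\leq i\leq k$, let $d_i$ be a small circle about the point $(i-\frac12,i-\frac12)$ of the diagonal. Let $T_j$ be the complement of the open disks bounded by $d_0,\dots,d_j$. We take $a=a_0$ and $b=b_0$. For $1\leq j\leq k$, let $w_j$ be the boundary of the square $[0,j]^2$, pushed slightly inwards, so that it encloses $d_1,\dots,d_j$. See Figure \ref{torus}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={font=\scriptsize}]
\fill[gray!15] (0,0) rectangle (5,3);
\filldraw[fill=white,rounded corners] (.22,.22) rectangle (1.8,1.8);
\draw[rounded corners] (.1,.1) rectangle (2.85,2.85);
\draw (0,0) rectangle (5,5);
\draw (0,2)--(5,2) node[right]{$a_j$};
\draw (0,3)--(5,3) node[right]{$a_{j+1}$};
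\draw[dashed,thick] (2.5,2.5)--(4.5,4.5);
\foreach \p in {0.5,1.5,2.5,4.5} \filldraw[fill=white,thick] (\p,\p) circle (.13);
\node[right] at (5,0) {$a$};
\node[above] at (0,5) {$b$};
\node at (.92,.5) {$d_1$};
\node at (1.1,1.5) {$d_j$};
\node at (1.88,2.5) {$d_{j+1}$};
\node at (4.1,4.6) {$d_0$};
\node at (2.1,1) {$w_j$};
\node at (3.35,1) {$w_{j+1}$};
\node at (3.85,3.5) {$\sigma$};
\begin{scope}[xshift=6.7cm]
\draw (0,0) rectangle (5,5);
\draw[rounded corners] (.15,.15) rectangle (3.85,3.85);
\draw (0,4)--(5,4) node[right]{$a_k$};
\draw (4,0)--(4,5) node[above]{$b_k$};
\draw[dashed,thick] (4.5,0)--(4.5,5);
\foreach \p in {0.5,1.5,2.5,3.5,4.5} \filldraw[fill=white,thick] (\p,\p) circle (.13);
\node[right] at (5,0) {$a$};
\node[above] at (0,5) {$b$};
\node at (.92,.5) {$d_1$};
\node at (3.1,3.5) {$d_k$};
\node at (4.77,4.78) {$d_0$};
\node at (3.52,1) {$w_k$};
\end{scope}
\end{tikzpicture}
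\caption{The case $k=4$; opposite sides of each square are identified. Left: $T_{j+1}$ for $j=2$, with the four-holed sphere shaded. Right: $T_k$, which becomes planar when cut along the dashed arc.}
\label{torus}
\end{figure}

Set $\delta_0=1$ and $\delta_j=\tau_{w_j}^{-1}\tau_{d_1}\cdots\tau_{d_j}$, and consider on $T_j$ the monodromy
\[ h_j=\tau_b^2\tau_a\tau_b^2\,\tau_a^{\,j-k-1}\,\tau_{a_j}\delta_j ,\qquad 0\leq j\leq k. \]
By \eqref{words}, $h_0=\phi_m$. We claim that $(T_{j+1},h_{j+1})$ is a positive stabilization of $(T_j,h_j)$ for $j<k$. Let $\sigma\subset T_{j+1}$ be the diagonal segment going up from $d_{j+1}$ to $d_0$. It misses all the curves in the word $h_j$, and cutting along it gives back $T_j$. So we only need a curve $\gamma$ which crosses $\sigma$ once and satisfies $h_{j+1}=h_j\tau_\gamma$.

For $j=0$ take $\gamma=a_1$, noting that $\delta_1=1$. For $j\geq1$, the curves $a,a_{j+1},w_j,d_{j+1}$ bound a four-holed sphere, in which $w_{j+1}$ and $a_j$ have intersection number two. Let $\gamma$ be the curve which completes the lantern relation
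\[ \tau_{w_{j+1}}\tau_{a_j}\tau_\gamma=\tau_a\tau_{a_{j+1}}\tau_{w_j}\tau_{d_{j+1}} . \]
The part of $\sigma$ in this sphere joins two boundary components and misses $a_j$. Up to isotopy it therefore crosses each of the other two lantern curves once, and in particular $\gamma$. Since $\delta_j$ commutes with $\tau_\gamma$, the relation says that $\tau_{a_j}\delta_j\tau_\gamma=\tau_a\tau_{a_{j+1}}\delta_{j+1}$. This proves the claim, so $(T_k,h_k)$ supports $\xi_m$.

Now $\tau_a(b)$ and $\tau_{a_k}(b_k)$ are the staircase curves of slope one obtained by smoothing $a\cup b$ and $a_k\cup b_k$. Each of these unions meets the diagonal only at its crossing point, and the smoothing pulls it off the diagonal. The diagonal passes through all the holes, so its complement in $T_k$ is an annulus, and both curves are cores of this annulus. They are therefore isotopic, which gives $\tau_a\tau_b^2\tau_a^{-1}=\tau_{a_k}\tau_{b_k}^2\tau_{a_k}^{-1}$. Hence $h_k=\tau_b^2\tau_{a_k}\tau_{b_k}^2\delta_k$. This is conjugate to $\psi\tau_{a_k}$, where
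\begin{equation}\label{planar}
\psi=\tau_b^2\,\tau_{b_k}^2\,\tau_{w_k}^{-1}\,\tau_{d_1}\cdots\tau_{d_k}.
\end{equation}
The vertical arc $\{s=-\frac12\}$ from $d_0$ to itself crosses $a_k$ once and misses the curves in \eqref{planar}. Cutting along it leaves a planar surface $P$, whose boundary components we name $b,b_k,d_1,\dots,d_k$ after the curves parallel to them. By (A), $(P,\psi)$ supports $\xi_m$. Thus $\sg(\xi_m)=0$ and $\bn(\xi_m)\leq k+2=m+5$.

\emph{Nonfillability.} Given boundary components $e\neq f$ of $P$, cap off all the others with disks. This defines a homomorphism to the mapping class group $\mathbb Z$ of the annulus, which sends $\tau_\gamma$ to $1$ if $\gamma$ separates $e$ from $f$, and to $0$ otherwise. By \eqref{planar}, its value $n(e,f)$ on $\psi$ is
\[ n(b,b_k)=4,\qquad n(b,d_i)=n(b_k,d_i)=n(d_i,d_j)=2\quad(i\neq j). \]
Suppose that $\xi_m$ is Stein fillable. By (C), $\psi=\tau_{\gamma_1}\cdots\tau_{\gamma_N}$ for some curves $\gamma_l$. Let $I(e)$ be the set of indices $l$ such that $\gamma_l$ separates $e$ from $b$, with $I(b)=\emptyset$. Then $n(e,f)$ is the size of the symmetric difference of $I(e)$ and $I(f)$. So $I(b_k)$ has four elements, and $I(d_1),\dots,I(d_k)$ are two-element subsets of it, no two of which are equal or complementary. A four-element set splits into two pairs in only three ways. Hence $k\leq3$, that is, $m=0$.

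\emph{The lower bounds.} The group $\pi_1(Y_m)$ is obtained from $\pi_1(T_0)$ by setting $\phi_m(x)=x$ and $\phi_m(y)=y$. By \eqref{action},
\[ \pi_1(Y_m)=\langle x,y\mid yxy^{-1}=x^{-1},\ y^2=x^{m+2}\rangle . \]
This is the dicyclic group of order $4(m+2)$. It is finite and not cyclic, and its abelianization has order $4$.

Suppose that $\xi_m$ is supported by an open book whose page is a pair of pants. The monodromy is a product of powers of the three boundary twists, with exponents $p,q,r$. A negative exponent would move an essential arc leaving that boundary component to the left, so $p,q,r\geq0$ by (B). This open book gives
\[ \pi_1(Y_m)=\langle u_1,u_2,u_3\mid u_1u_2u_3=1,\ u_1^p=u_2^q=u_3^r\rangle , \]
and abelianizing shows that $pq+qr+rp=4$. For positive $p,q,r$ this sum is either $3$ or at least $5$, so we may assume $r=0$. Then $\pi_1(Y_m)=\mathbb Z/p*\mathbb Z/q$, which is cyclic or infinite, a contradiction.

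Disk and annulus pages are excluded too, since they stabilize to a pair of pants. Therefore $\bn(\xi_m)>3$ and $\sn(\xi_m)\geq1$. As $-\chi(T_0)=1$, we conclude that $\sn(\xi_m)=1<2\leq 2\sg(\xi_m)+\bn(\xi_m)-2$. \qed

\end{document}
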